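\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vt}{\vartheta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
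\newcommand{\FF}{\mathcal{F}}
\newcommand{\GM}{\mathrm{GM}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\weak}{\stackrel{\mathcal{D}}{\longrightarrow}}

\title{Indirect estimation of continuous-time ARMA models:\\ a pathwise proof of consistency\\ and asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fasen-Hartmann and Kimmig estimate the parameters of an equidistantly sampled L\'evy-driven CARMA process by matching two fits of an auxiliary AR$(r)$ model: a generalized M- (GM-)estimator computed from the data and a least squares (LS-)estimator computed from simulations. We give a short proof of their theorem that this indirect estimator is consistent and asymptotically normal. First, an integration by parts writes the simulated process as a Lebesgue integral of the driving path, so that its regularity in the parameter is immediate. Next, we show that the GM-equations extend continuously to infinite scale in suitable coordinates, which gives consistency by compactness. The only limit theorems needed for dependent data are the uniform ergodic theorem and Gordin's central limit theorem. The proof also yields more: consistency is almost sure, and two moments of the observed noise and four moments of the simulated noise suffice, whatever the number of parameters.
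\end{abstract}

\noindent\emph{Keywords:} AR process, CARMA process, ergodic theorem, GM-estimator, indirect estimator, integration by parts, LS-estimator

\section{Introduction}

This paper is concerned with the large sample theory of a robust estimator for continuous-time ARMA (CARMA) processes. Such a process formally solves
\[
 a(D)Y_t=c(D)DL_t,\qquad t\in\R,
\]
where $D$ is differentiation in time, $a$ and $c$ are polynomials with $\deg c<\deg a=p$, and $L$ is a L\'evy process; see \citet{Brockwell}. One observes $Y_h,\ldots,Y_{nh}$ for a fixed $h>0$ and wants to recover a parameter $\vt_0$ which determines $a$ and $c$. The quasi maximum likelihood estimator was analyzed by \citet{SS}, but it reacts strongly to outliers.

Indirect inference, due to \citet{Smith} and \citet{GMR}, offers a remedy which \citet{dLG} applied to ARMA processes. An autoregression is fitted robustly to the data, and one looks for the parameter whose simulated paths give the most similar fit. \citet{FK}, abbreviated FK below, carried this out for CARMA processes. Their main result (FK, Theorem 5.3) says that the resulting estimator is weakly consistent and asymptotically normal.

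The proof of FK, which is the only one we know, has two demanding parts. The first is the dependence of the simulated stochastic integrals on the parameter. It is controlled through a formula for high moments of L\'evy integrals, the Kolmogorov--Chentsov theorem, a stochastic Fubini theorem and stochastic equicontinuity, for the process and for two of its derivatives. This requires a moment whose order exceeds the number of parameters. The second part is the GM-estimator, for which consistency and a key remainder estimate are adapted from \citet{Bustos}. The closest related work is that of \citet{SHK} on COGARCH processes. They already use the uniform ergodic theorem and only one derivative, but they too obtain regularity in the parameter from Kolmogorov's criterion.

Our proof rests on two observations. The first is the identity
\[
 Y_t(\vt)=\int_0^\infty g_\vt(u)\,(L_t-L_{t-u})\,\dif u
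\]
with a deterministic, exponentially decaying kernel $g_\vt$. No stochastic integral is left. Dominated convergence gives smoothness in $\vt$ together with a square integrable envelope, and truncating the integral gives the weak dependence needed for the central limit theorem. The second observation is that the standardized AR residual is linear in $w=(1,-\beta)/\sigma$, where $\beta$ is the vector of AR coefficients and $\sigma$ is the scale. In these coordinates the GM-equations remain meaningful at $\sigma=\infty$, and their solutions lie in a fixed compact half-ball.

The individual devices are known. Integration by parts is a standard way to construct Ornstein--Uhlenbeck processes pathwise \citep{CKM,BNB}. The coordinates $w$ are those of \citet{Olsen} for the Tobit model. The sign argument by which we exclude $\sigma=\infty$ adapts the uniqueness argument of \citet{MY}, which also appears in FK, Proposition 4.6. The linearization is that of \citet[Theorem 3.2]{NM}, and the use of the matrix logarithm against aliasing goes back to \citet{Phillips}. Our contribution is to combine them into a proof which needs none of the machinery listed above and no lemma of FK or Bustos.

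One point about the statement should be made at the outset. FK use the identifiability of the model from its spectral density and present it as a consequence of their other assumptions. It is not one, and the theorem fails without it, so we list it as a hypothesis; see Remark~\ref{rem:A}.

Section~\ref{sec:prelim} contains the model, the pathwise representation and the link function. Section~\ref{sec:indirect} defines the indirect estimator and states an elementary lemma on minimum distance estimation. The GM-estimator is treated in Section~\ref{sec:GM}, and the main result, Theorem~\ref{thm:main}, follows in Section~\ref{sec:main}. After the conclusions in Section~\ref{sec:concl}, all proofs are given in Section~\ref{sec:proofs}.

\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_q$ for the norm of $L^q(\P)$, $e_j$ for the $j$-th unit vector and $\nabla$ for the Jacobian matrix. Convergence in distribution is denoted by $\weak$, and $C$ is a generic constant. ``For large $n$'' means that, almost surely (a.s.), a statement holds for all but finitely many $n$. Estimators need only be defined for large $n$, and they are always chosen measurably.

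\section{Preliminaries}\label{sec:prelim}

\subsection{The CARMA model}

Let $\Theta\subset\R^d$. For $\vt\in\Theta$ let $c_\vt\in\R^p\setminus\{0\}$, and let $A_\vt$ be the companion matrix of a real polynomial $a_\vt(z)=z^p+a_1(\vt)z^{p-1}+\ldots+a_p(\vt)$. Thus $A_\vt$ has ones on the superdiagonal, last row $(-a_p(\vt),\ldots,-a_1(\vt))$ and zeros elsewhere. Given a two-sided L\'evy process $L$, the CARMA process is $Y_t(\vt)=c_\vt^TX_t(\vt)$, where $X(\vt)$ is the stationary solution of $\dif X_t=A_\vt X_t\,\dif t+e_p\,\dif L_t$. Under (A.2) and (A.3) below this means
\begin{equation}\label{eq:MA}
 Y_t(\vt)=\int_{-\infty}^t f_\vt(t-v)\,\dif L_v,\qquad f_\vt(u)=c_\vt^T\e^{A_\vt u}e_p .
\end{equation}
With $\Sigma_\vt$ the covariance matrix of $X_0(\vt)$, the autocovariance function is
\begin{equation}\label{eq:acf}
 \gamma_\vt(t)=c_\vt^T\e^{A_\vt t}\Sigma_\vt c_\vt,\qquad t\ge0 .
\end{equation}
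The data are $Y_h(\vt_0),\ldots,Y_{nh}(\vt_0)$, and $r$ denotes the order of the auxiliary autoregression. The following assumption is in force throughout.

\begin{assumption}\label{ass:A}\mbox{}
\begin{itemize}
\item[(A.1)] $\Theta$ is compact, and its interior contains a closed ball $B$ centered at $\vt_0$.
\item[(A.2)] $\E L_1=0$ and $0<\sigma_L^2=\E L_1^2<\infty$.
\item[(A.3)] Every eigenvalue $\lambda$ of every $A_\vt$ satisfies $\operatorname{Re}\lambda<0$ and $|\operatorname{Im}\lambda|<\pi/h$.
\item[(A.4)] $\vt\mapsto(A_\vt,c_\vt)$ is continuous on $\Theta$ and continuously differentiable near $B$.
\item[(A.5)] $\gamma_\vt\ne\gamma_{\vt_0}$ for all $\vt\in\Theta\setminus\{\vt_0\}$.
\item[(A.6)] $r\ge 2p-1$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:A}
Apart from (A.5), these conditions follow from Assumptions A and B of FK. Condition (A.5) is identifiability at $\vt_0$ from the spectral density. FK assert it in their Remark 2.1(v) and use it in their Lemma 2.5 by way of \citet[Theorem 3.13]{SS}, where it is a hypothesis.

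It cannot be omitted. Let $L$ be a Brownian motion, $p=1$, $A_\vt=-a$ and $c_\vt=c$, where $\vt=(a,c)\in[1,3]\times\{1/2\le|c|\le2\}$. Assumption A of FK holds. But the data have the same law under $(2,1)$ and $(2,-1)$, so no estimator is consistent at both points. The other hypotheses of their theorem do not rule this out: they are met at both points by $r=1$, $\phi(x,u)=\tanh(u)/\sqrt{1+x^2}$ and $\chi(u^2)=\tanh^2u-\E\tanh^2N$ with $N$ standard normal, in the notation of Section~\ref{sec:GM}.
\end{remark}

The next lemma replaces all stochastic calculus with respect to the parameter.

\begin{lemma}\label{lem:path}
Put $g_\vt(u)=-f_\vt'(u)=-c_\vt^TA_\vt\e^{A_\vt u}e_p$. There are $C,\rho>0$ such that
\begin{equation}\label{eq:gbound}
 \sup_{\vt\in\Theta}|g_\vt(u)|+\sup_{\vt\in B}\|\nabla_\vt g_\vt(u)\|\le C\e^{-\rho u},\qquad u\ge0,
\end{equation}
and for all $t$ and $\vt$,
\begin{equation}\label{eq:path}
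 Y_t(\vt)=\int_0^\infty g_\vt(u)\,(L_t-L_{t-u})\,\dif u\qquad\text{a.s.}
\end{equation}
For the version given by \eqref{eq:path}, the random functions $\vt\mapsto Y_{kh}(\vt)$, $k\in\Z$, form a stationary ergodic sequence. They are a.s.\ continuous on $\Theta$ and continuously differentiable on $B$, and
\begin{equation}\label{eq:envelope}
 \sup_{\vt\in\Theta}|Y_{kh}(\vt)|+\sup_{\vt\in B}\|\nabla_\vt Y_{kh}(\vt)\|\in L^2(\P).
\end{equation}
\end{lemma}

We always work with this version. Any other version which is continuous in $\vt$, such as the one of FK, agrees with it for all $k$ and $\vt$ outside a single null set.

\subsection{The auxiliary AR$(r)$ parameters}

Define
\[
 R_k(\vt)=(Y_{(k-1)h}(\vt),\ldots,Y_{(k-r)h}(\vt))^T,\qquad
 Z_k(\vt)=\begin{pmatrix}Y_{kh}(\vt)\\ R_k(\vt)\end{pmatrix},\qquad
 \Gamma(\vt)=\E[Z_0(\vt)Z_0(\vt)^T].
\]
Split a symmetric positive definite $(r+1)\times(r+1)$ matrix $\Gamma$ into blocks $\Gamma_{00}\in\R$, $\Gamma_{10}\in\R^r$ and $\Gamma_{11}\in\R^{r\times r}$, and set
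\[
 \Phi(\Gamma)=(\beta,\sigma),\qquad \beta=\Gamma_{11}^{-1}\Gamma_{10},\qquad \sigma=(\Gamma_{00}-\Gamma_{10}^T\beta)^{1/2}.
\]
The map $\Phi$ is smooth on the open cone of positive definite matrices. The \emph{link function} is $\pi(\vt)=\Phi(\Gamma(\vt))$, and we abbreviate $\pi_0=\pi(\vt_0)$. If $\pi(\vt)=(\beta,\sigma)$, then $U_k=Y_{kh}(\vt)-\beta^TR_k(\vt)$ is uncorrelated with $R_k(\vt)$ and has variance $\sigma^2$.

\begin{lemma}\label{lem:link}
Every $\Gamma(\vt)$ is positive definite. The link function is continuous on $\Theta$ and continuously differentiable on $B$, and $\pi(\vt)=\pi_0$ only for $\vt=\vt_0$.
\end{lemma}

\section{Indirect estimation}\label{sec:indirect}

Let $L^S$ be a L\'evy process independent of $L$ with $\E L_1^S=0$ and $\E(L_1^S)^2=\sigma_L^2$. Replacing $L$ by $L^S$ defines the simulated quantities $Y^S_t(\vt)$ and $Z_k^S(\vt)$; the same path of $L^S$ is used for all $\vt$. Fix $s\in\N$ and a symmetric positive definite $(r+1)\times(r+1)$ matrix $\Omega$.

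\begin{definition}\label{def:ind}
Let $\wh\pi_n$ be an estimator computed from the data, and let $\wh\pi^S_{sn}(\vt)$ be computed from $Y_h^S(\vt),\ldots,Y^S_{snh}(\vt)$. An \emph{indirect estimator} $\wh\vt_n^{\Ind}$ is a minimizer over $\Theta$ of
\[
 \vt\mapsto[\wh\pi^S_{sn}(\vt)-\wh\pi_n]^T\,\Omega\,[\wh\pi^S_{sn}(\vt)-\wh\pi_n].
\]
\end{definition}

A solution of an estimating equation is also a minimum distance estimator. Hence the following classical lemma covers the auxiliary estimators as well as the indirect one.

\begin{lemma}\label{lem:md}
Let $K\subset\R^l$ be compact and $x_0\in K$. Let $F:K\to\R^{r+1}$ be continuous, let $F_n:K\to\R^{r+1}$ be random maps, and let $x_n$ minimize $F_n^T\Omega F_n$ over $K$ for large $n$.
\begin{itemize}
\item[(a)] If $F_n\to F$ uniformly a.s.\ and $x_0$ is the only zero of $F$, then $x_n\to x_0$ a.s.
\item[(b)] Suppose that $x_n\to x_0$ a.s. Suppose that on some closed ball in $K$ centered at $x_0$ the maps $F$ and, for large $n$, $F_n$ are continuously differentiable with $\nabla F_n\to\nabla F$ uniformly a.s. If $D=\nabla F(x_0)$ has rank $l$ and $\sqrt nF_n(x_0)\weak\NN(0,V)$, then
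\[
 \sqrt n(x_n-x_0)\weak\NN(0,HVH^T),\qquad H=(D^T\Omega D)^{-1}D^T\Omega .
\]
For $l=r+1$ we have $H=D^{-1}$.
\end{itemize}
\end{lemma}

\section{Estimating the auxiliary AR$(r)$ parameters}\label{sec:GM}

In this section $Z_k=Z_k(\vt_0)$ and $R_k=R_k(\vt_0)$. For $\pi=(\beta,\sigma)\in\R^r\times(0,\infty)$ put
\[
 w(\pi)=\frac1\sigma\begin{pmatrix}1\\-\beta\end{pmatrix},\qquad\text{so that}\qquad w(\pi)^TZ_k=\frac{Y_{kh}(\vt_0)-\beta^TR_k}{\sigma}.
\]
This is a diffeomorphism onto the half-space $\{w=(w_0,\ldots,w_r)^T:w_0>0\}$. Let functions $\phi:\R^r\times\R\to\R$ and $\chi:[0,\infty)\to\R$ be given. For $z=(y,x)\in\R\times\R^r$ and \emph{every} $w\in\R^{r+1}$ define
\[
 \Psi(z,w)=\begin{pmatrix}\phi(x,w^Tz)\,x\\ \chi((w^Tz)^2)\end{pmatrix},\qquad
 Q_n(w)=\frac1{n-r}\sum_{k=r+1}^n\Psi(Z_k,w),\qquad Q(w)=\E\Psi(Z_0,w).
\]
A \emph{GM-estimator} $\wh\pi_n^{\GM}$ is any solution $\pi$ of
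\begin{equation}\label{eq:GM}
 Q_n(w(\pi))=0 .
\end{equation}
As in FK, the existence of a solution is presupposed; we need it only for large $n$.

\begin{assumption}\label{ass:B}
There is $u_0>0$ such that the following hold.
\begin{itemize}
\item[(B.1)] For all $x$ and $u$ we have $u\,\phi(x,u)\ge0$, with strict inequality if $0<|u|\le u_0$.
\item[(B.2)] The map $(x,u)\mapsto\phi(x,u)x$ is bounded, Lipschitz in $x$ uniformly in $u$, and continuously differentiable in $u$ with a derivative that is bounded in $(x,u)$.
\item[(B.3)] $\chi$ is bounded and nondecreasing with $\chi(0)<0<\chi(u_0^2)$, and $u\mapsto\chi(u^2)$ has a bounded continuous derivative.
\item[(B.4)] $\P(w^TZ_0=0)=0$ for all $w\ne0$.
\item[(B.5)] $\pi_0$ is the only solution of $Q(w(\pi))=0$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem:B}
In the labels of FK, (B.1) follows from (E.1) and (E.3), and (B.2) from (E.2) and (E.4). Condition (B.3) is their (E.6), read as in the proof of their Proposition 4.6: $\chi$ increases from a negative value. Condition (B.4) is (D.3) for uncontaminated data, which is the case treated in their main theorem, and (B.5) is a hypothesis of that theorem. Their condition (E.5) is not needed. We list the regressors in the opposite order, which only relabels the arguments of $\phi$ and permutes the equations.
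\end{remark}

\begin{proposition}\label{prop:cons}
Under Assumption~\ref{ass:B}, $\wh\pi_n^{\GM}\to\pi_0$ a.s.
\end{proposition}

Asymptotic normality is proved for the GM-estimator and the LS-estimator together. With $\eta_k=\Psi(Z_k,w(\pi_0))$ define
\begin{equation}\label{eq:Xi}
 \JJ=\nabla_\pi Q(w(\pi))\big|_{\pi=\pi_0},\qquad
 \II=\sum_{k\in\Z}\E[\eta_0\eta_k^T],\qquad
 \Xi=\JJ^{-1}\II(\JJ^{-1})^T .
\end{equation}

\begin{proposition}\label{prop:clt}
Let $Q(w(\pi_0))=0$, and assume either
\begin{itemize}
\item[(i)] (B.2) and (B.3), or
\item[(ii)] $\phi(x,u)=u$, $\chi(v)=v-1$ and $\E L_1^4<\infty$.
\end{itemize}
Then $\JJ$ exists and the series $\II$ converges absolutely. If $\JJ$ is non-singular, and if $\wh\pi_n$ solves \eqref{eq:GM} for large $n$ and tends to $\pi_0$ a.s., then $\sqrt n(\wh\pi_n-\pi_0)\weak\NN(0,\Xi)$.
\end{proposition}

\section{The indirect estimator for the CARMA parameters}\label{sec:main}

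In the simulation part we use the ordinary LS-estimator of $\beta$ together with the root mean square of its residuals, that is,
\[
 \wh\pi_m^{\LS}(\vt)=\Phi(\wh\Gamma_m(\vt)),\qquad
 \wh\Gamma_m(\vt)=\frac1{m-r}\sum_{k=r+1}^mZ_k^S(\vt)Z_k^S(\vt)^T .
\]
Let $\JJ_{\GM}$ and $\Xi_{\GM}$ be the matrices \eqref{eq:Xi} of the GM-estimator. Let $\JJ_{\LS}$ and $\Xi_{\LS}$ be those for $\phi(x,u)=u$ and $\chi(v)=v-1$, with $Z_k^S(\vt_0)$ in place of $Z_k$.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:A} and~\ref{ass:B} hold, and take $\wh\pi_n=\wh\pi_n^{\GM}$ and $\wh\pi^S_{sn}=\wh\pi_{sn}^{\LS}$ in Definition~\ref{def:ind}.
\begin{itemize}
\item[(a)] $\wh\vt_n^{\Ind}\to\vt_0$ a.s.
\item[(b)] Suppose in addition that $\E(L_1^S)^4<\infty$, that $\JJ_{\GM}$ is non-singular and that $D=\nabla_\vt\pi(\vt_0)$ has rank $d$. Then
\[
 \sqrt n\,(\wh\vt_n^{\Ind}-\vt_0)\weak\NN\big(0,\JJ_{\Ind}^{-1}\II_{\Ind}\JJ_{\Ind}^{-1}\big),
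\]
where
\[
 \JJ_{\Ind}=D^T\Omega D,\qquad \II_{\Ind}=D^T\Omega\Big[\Xi_{\GM}+\frac1s\,\Xi_{\LS}\Big]\Omega D .
\]
\end{itemize}
\end{theorem}

\begin{remark}
\mbox{}
\begin{itemize}
\item[(a)] By Remarks~\ref{rem:A} and~\ref{rem:B}, this contains Theorem 5.3 of FK, with the identifiability they use made explicit. They assume three derivatives in $\vt$, $\E|L_1|^{4+\delta}<\infty$ for some $\delta>0$, and a finite moment of $L_1^S$ of even order greater than $\max(d,4+\delta)$, and they obtain consistency in probability.
\item[(b)] Definition 5.1 of FK restricts the LS-minimization to $\pi(\Theta)$. The closed formula in their proofs and the matrix $\Xi_{\LS}$ in their theorem belong to the unrestricted estimator, which is the one used here. In \eqref{eq:Xi} we have also written the transposes that are needed when $\JJ$ and $\E[\eta_0\eta_k^T]$ are not symmetric.
\end{itemize}
\end{remark}

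The last ingredient of the proof is the behavior of the simulation part.

\begin{proposition}\label{prop:LS}
Almost surely, $\wh\pi_m^{\LS}$ is continuous on $\Theta$ and continuously differentiable on $B$ for large $m$, and
\[
 \sup_{\vt\in\Theta}\|\wh\pi_m^{\LS}(\vt)-\pi(\vt)\|+\sup_{\vt\in B}\|\nabla_\vt\wh\pi_m^{\LS}(\vt)-\nabla_\vt\pi(\vt)\|\to0 .
\]
If $\E(L_1^S)^4<\infty$, then $\sqrt m\,(\wh\pi_m^{\LS}(\vt_0)-\pi_0)\weak\NN(0,\Xi_{\LS})$.
\end{proposition}

\section{Conclusion}\label{sec:concl}

Once the CARMA process is written in the form \eqref{eq:path}, the parameter enters only through a deterministic kernel, and the indirect estimator becomes an ordinary smooth minimum distance estimator. The dimension-dependent moment condition of FK is therefore a feature of the Kolmogorov--Chentsov method and not of the estimator. The robustness properties established by FK, and their results for contaminated data, are separate from the main theorem and have not been revisited here.

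\section{Proofs}\label{sec:proofs}

We use the following two general limit theorems.

\medskip\noindent
\textbf{Uniform ergodic theorem} (\citealp{Rao}; see \citealp[Theorem 2.7]{SM}). \emph{Let $(\xi_k)$ be a stationary ergodic sequence of random continuous functions from a compact set $K\subset\R^l$ to a Euclidean space, with $\E\sup_K\|\xi_0\|<\infty$. Then $n^{-1}\sum_{k=1}^n\xi_k\to\E\xi_0$ uniformly on $K$ a.s.}

\medskip\noindent
\textbf{Gordin's central limit theorem} (\citealp{Gordin}; see \citealp[Theorem 19.1]{Bill}, and apply the Cram\'er--Wold device). \emph{Let $(\eta_k)_{k\in\Z}$ be a stationary ergodic sequence of centered square integrable random vectors. Suppose that $\sum_{k\ge1}\|\E[\eta_k\mid\FF_0]\|_2<\infty$ for a $\sigma$-field $\FF_0\supset\sigma(\eta_j:j\le0)$. Then $\II=\sum_{k\in\Z}\E[\eta_0\eta_k^T]$ converges absolutely and $n^{-1/2}\sum_{k=1}^n\eta_k\weak\NN(0,\II)$.}

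\subsection{Proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
The eigenvalues of all the $A_\vt$ form a compact subset of the open left half-plane. Enclose it by a contour $\mathcal C$ in $\{\operatorname{Re}z\le-\rho\}$ for some $\rho>0$. Cauchy's formula gives
\[
 g_\vt(u)=-\frac1{2\pi i}\oint_{\mathcal C}z\,\e^{zu}\,c_\vt^T(zI-A_\vt)^{-1}e_p\,\dif z .
\]
The factor $c_\vt^T(zI-A_\vt)^{-1}e_p$ is continuous on $\Theta\times\mathcal C$, and its $\vt$-gradient is continuous on $B\times\mathcal C$. This proves \eqref{eq:gbound}.

Since $L$ is a centered martingale with stationary increments, for $q\ge1$ and $u\geq 0$ we have $\|L_t-L_{t-u}\|_q\le\|L_{\lceil u\rceil}\|_q\le(1+u)\|L_1\|_q$. By Minkowski's inequality, for all $T\ge0$,
\begin{equation}\label{eq:tail}
 \Big\|\int_T^\infty\e^{-\rho u}|L_t-L_{t-u}|\,\dif u\Big\|_q\le C\,\e^{-\rho T/2}\,\|L_1\|_q .
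\end{equation}
Integration by parts yields
\[
 \int_{t-T}^tf_\vt(t-v)\,\dif L_v=f_\vt(T)(L_t-L_{t-T})+\int_0^Tg_\vt(u)(L_t-L_{t-u})\,\dif u .
\]
As $T\to\infty$ the boundary term vanishes in $L^2$, because $f_\vt$ decays exponentially. So \eqref{eq:path} follows from \eqref{eq:MA}, \eqref{eq:gbound} and \eqref{eq:tail}.

By \eqref{eq:tail}, $M_k=\int_0^\infty\e^{-\rho u}|L_{kh}-L_{kh-u}|\,\dif u$ belongs to $L^2$. On the event that all $M_k$ are finite, \eqref{eq:gbound} and dominated convergence give continuity on $\Theta$ and continuous differentiability on $B$, and they bound the expression in \eqref{eq:envelope} by $CM_k$. Finally, the blocks $\varepsilon_j=(L_{jh}-L_{jh-u})_{0\le u\le h}$ are i.i.d., and $Y_{kh}(\cdot)$ is a fixed measurable function of $(\varepsilon_k,\varepsilon_{k-1},\ldots)$. Hence the sequence is stationary and ergodic.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
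We have $(zI-A_\vt)^{-1}e_p=(1,z,\ldots,z^{p-1})^T/a_\vt(z)$ and $c_\vt\neq0$. So the spectral density $S_\vt(\omega)=\frac{\sigma_L^2}{2\pi}|c_\vt^T(i\omega I-A_\vt)^{-1}e_p|^2$ of $Y(\vt)$ has only finitely many zeros, and
\[
 w^T\Gamma(\vt)w=\int_\R\Big|\sum_{j=0}^rw_j\e^{ijh\omega}\Big|^2S_\vt(\omega)\,\dif\omega>0\qquad\text{for }w\ne0 .
\]
By \eqref{eq:envelope} and dominated convergence, $\Gamma$ is continuous on $\Theta$ and may be differentiated continuously under the expectation on $B$. Thus $\pi=\Phi\circ\Gamma$ has the stated regularity.

\textbf{Step 1:} $\pi(\vt)=(\beta,\sigma)$ determines $\Gamma=\Gamma(\vt)$.
Let $G$ be the $r\times r$ matrix with first row $\beta^T$, ones on the subdiagonal and zeros elsewhere. Then $R_{k+1}(\vt)=GR_k(\vt)+U_ke_1$, and taking covariances gives
\[
 \Gamma_{11}=G\Gamma_{11}G^T+\sigma^2e_1e_1^T .
\]
Let $v^*G=\lambda v^*$ with $v\neq 0$. Then $v_1\ne0$, since otherwise $v_2,\ldots,v_r$ would vanish successively. Hence $(1-|\lambda|^2)\,v^*\Gamma_{11}v=\sigma^2|v_1|^2>0$, so $|\lambda|<1$. Iterating the display therefore gives $\Gamma_{11}=\sigma^2\sum_{j\ge0}G^je_1e_1^T(G^T)^j$. The other blocks are $\Gamma_{10}=\Gamma_{11}\beta$ and $\Gamma_{00}=\sigma^2+\beta^T\Gamma_{11}\beta$.

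\textbf{Step 2:} $\Gamma(\vt)=\Gamma(\vt_0)$ implies $\vt=\vt_0$.
Let $A=\operatorname{diag}(A_\vt,A_{\vt_0})\in\R^{2p\times2p}$. By \eqref{eq:acf} there are vectors $x,y$ with $\Delta(t):=\gamma_\vt(t)-\gamma_{\vt_0}(t)=x^T\e^{tA}y$ for $t\ge0$. By (A.3), $hA$ is the principal logarithm of $\e^{hA}$, and hence a polynomial in $\e^{hA}$. Thus $\e^{tA}$ is a polynomial in $\e^{hA}$ too, of degree at most $2p-1$ by the Cayley--Hamilton theorem. So $\Delta(t)$ is a linear combination of $\Delta(0),\Delta(h),\ldots,\Delta((2p-1)h)$. These vanish because $r\ge2p-1$. Hence $\gamma_\vt=\gamma_{\vt_0}$, and (A.5) applies.
\end{proof}

\subsection{Proofs of Section~\ref{sec:indirect}}

\begin{proof}[Proof of Lemma~\ref{lem:md}]
(a) Every accumulation point $x$ of $(x_n)$ satisfies
\[
 F(x)^T\Omega F(x)\le\lim_{n\to\infty}F_n(x_0)^T\Omega F_n(x_0)=0,
\]
so $x=x_0$. Since $K$ is compact, $x_n\to x_0$.

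(b) For large $n$ the point $x_n$ is interior to the ball. Put $D_n=\nabla F_n(x_n)$ and $\overline D_n=\int_0^1\nabla F_n(x_0+t(x_n-x_0))\,\dif t$. Both tend to $D$ a.s. The first order condition reads
\[
 0=D_n^T\Omega F_n(x_n)=D_n^T\Omega F_n(x_0)+D_n^T\Omega\overline D_n(x_n-x_0).
\]
Since $D^T\Omega D$ is invertible, $\sqrt n(x_n-x_0)=-H_n\sqrt nF_n(x_0)$ for large $n$, where $H_n=(D_n^T\Omega\overline D_n)^{-1}D_n^T\Omega\to H$ a.s. Slutsky's lemma finishes the proof.
\end{proof}

\subsection{Proofs of Section~\ref{sec:GM}}

\begin{proof}[Proof of Proposition~\ref{prop:cons}]
By (B.2) and (B.3), $\Psi$ is bounded and continuous. So $Q$ is continuous, and the uniform ergodic theorem shows that a.s.\ $Q_n\to Q$ uniformly on compact subsets of $\R^{r+1}$. Let $q_n$ and $q$ be the last coordinates of $Q_n$ and $Q$. Both are nondecreasing along rays from the origin.

\textbf{Step 1:} The zeros are bounded.
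For a unit vector $v$, (B.3) and (B.4) give $q(tv)\uparrow\sup\chi>0$ as $t\to\infty$. Hence the open sets $\{v:q(tv)>0\}$ increase with $t$ and cover the unit sphere. By compactness, $q>0$ on $\{\|w\|=T\}$ for some $T$. The same is then true of $q_n$ for large $n$. By monotonicity, neither $Q$ nor these $Q_n$ vanish on $\{\|w\|\ge T\}$. Thus $w(\pi_0)$ and, for large $n$, $w(\wh\pi_n^{\GM})$ lie in the compact set
\[
 K=\{w:\|w\|\le T,\ w_0\ge0\}.
\]

\textbf{Step 2:} $Q$ has no zero with $w_0=0$.
First, $q(0)=\chi(0)<0$. Now suppose that $Q(w)=0$ for $w=(0,v)$ with $v\ne0$, and let $V=w^TZ_0=v^TR_0$. Multiplying the first $r$ equations by $v^T$ gives $\E[\phi(R_0,V)V]=0$. By (B.4), $V\ne0$ a.s., so (B.1) forces $|V|>u_0$ a.s. But then $q(w)\ge\chi(u_0^2)>0$, a contradiction.

By Step 2 and (B.5), $w(\pi_0)$ is the only zero of $Q$ in $K$. Lemma~\ref{lem:md}(a) gives $w(\wh\pi_n^{\GM})\to w(\pi_0)$ a.s., and hence $\wh\pi_n^{\GM}\to\pi_0$ a.s.
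\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Let $K\subset\R^r\times(0,\infty)$ be a closed ball centered at $\pi_0$. We apply Lemma~\ref{lem:md}(b) to $F_n=Q_n\circ w$ and $F=Q\circ w$ on $K$. In both cases $\pi\mapsto\Psi(z,w(\pi))$ is continuously differentiable on $K$, with Jacobian bounded by $C(1+\|z\|^2)$. Hence $F$ may be differentiated continuously under the expectation, and $\nabla F_n\to\nabla F$ uniformly a.s.\ by the uniform ergodic theorem. It remains to show that $\sqrt nF_n(\pi_0)\weak\NN(0,\II)$, for which we verify Gordin's condition for $(\eta_k)$.

Let $q=2$ in case (i) and $q=4$ in case (ii), so that $Z_k\in L^q$ by \eqref{eq:tail}. The sequence $(\eta_k)$ is stationary, ergodic, centered and square integrable. For $k>r$, let $\wt Z_k$ arise from $Z_k$ by cutting off the integral \eqref{eq:path} at $u=(k-r)h$ in every coordinate. Then $\wt Z_k$ depends only on the increments of $L$ on $[0,kh]$, so it is independent of $\FF_0=\sigma(L_t:t\le0)$. By \eqref{eq:gbound} and \eqref{eq:tail},
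\[
 \|Z_k-\wt Z_k\|_q\le C\e^{-\rho hk/2}.
\]
Put $\wt\eta_k=\Psi(\wt Z_k,w(\pi_0))$. In case (i), $z\mapsto\Psi(z,w(\pi_0))$ is Lipschitz. In case (ii), its increment between $z$ and $z'$ is at most $C(\|z\|+\|z'\|)\|z-z'\|$, and we use the Cauchy--Schwarz inequality. Either way $\|\eta_k-\wt\eta_k\|_2\le C\e^{-\rho hk/2}$. Since $\E\eta_k=0$ and $\wt\eta_k$ is independent of $\FF_0$,
\[
 \|\E[\eta_k\mid\FF_0]\|_2=\big\|\E[\eta_k-\wt\eta_k\mid\FF_0]-\E[\eta_k-\wt\eta_k]\big\|_2\le C\e^{-\rho hk/2},
\]
which is summable.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Proposition~\ref{prop:LS}]
Lemma~\ref{lem:path} applies to $L^S$, and $\E[Z_0^S(\vt)Z_0^S(\vt)^T]=\Gamma(\vt)$. By \eqref{eq:envelope}, the random function $Z_k^S(Z_k^S)^T$ has an integrable supremum on $\Theta$, and so does its $\vt$-derivative on $B$. By the uniform ergodic theorem, a.s.\ $\wh\Gamma_m\to\Gamma$ uniformly on $\Theta$ and $\nabla_\vt\wh\Gamma_m\to\nabla_\vt\Gamma$ uniformly on $B$. The set $\Gamma(\Theta)$ has a compact neighborhood inside the positive definite cone, on which $\Phi$ and its derivative are uniformly continuous. The first assertion now follows from the chain rule.

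For $\phi(x,u)=u$, $\chi(v)=v-1$ and $\Gamma=\Gamma(\vt_0)$ we have
\[
 Q(w(\beta,\sigma))=\begin{pmatrix}\sigma^{-1}(\Gamma_{10}-\Gamma_{11}\beta)\\ \sigma^{-2}(\Gamma_{00}-2\beta^T\Gamma_{10}+\beta^T\Gamma_{11}\beta)-1\end{pmatrix}.
\]
This vanishes at $(\beta,\sigma)=\Phi(\Gamma)=\pi_0$, where its Jacobian $\JJ_{\LS}=-\sigma^{-1}\operatorname{diag}(\Gamma_{11},2)$ is non-singular. The same formula with $\wh\Gamma_m(\vt_0)$ in place of $\Gamma$ shows that $\wh\pi_m^{\LS}(\vt_0)$ solves \eqref{eq:GM} for the simulated sample. Case (ii) of Proposition~\ref{prop:clt}, applied to $L^S$, gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $F_n(\vt)=\wh\pi_{sn}^{\LS}(\vt)-\wh\pi_n^{\GM}$ and $F(\vt)=\pi(\vt)-\pi_0$. By Propositions~\ref{prop:cons} and~\ref{prop:LS}, a.s.\ $F_n\to F$ uniformly on $\Theta$ and $\nabla F_n\to\nabla F$ uniformly on $B$. By Lemma~\ref{lem:link}, $\vt_0$ is the only zero of $F$. So (a) follows from Lemma~\ref{lem:md}(a). For (b), write
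\[
 \sqrt nF_n(\vt_0)=\frac1{\sqrt s}\,\sqrt{sn}\,(\wh\pi_{sn}^{\LS}(\vt_0)-\pi_0)-\sqrt n\,(\wh\pi_n^{\GM}-\pi_0).
\]
The two terms are independent. By Propositions~\ref{prop:clt} and~\ref{prop:LS}, their difference converges in distribution to $\NN(0,\Xi_{\GM}+s^{-1}\Xi_{\LS})$. Lemma~\ref{lem:md}(b), with $H=\JJ_{\Ind}^{-1}D^T\Omega$, completes the proof.
\end{proof}

\end{document}
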